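\documentclass[notitlepage]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false,colorlinks=true]{hyperref}
\usepackage{bm}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hloc}{H^{\rm loc}_g}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Isotropic quantum systems with Calogero interaction: all integrals of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $O(N)$-invariant quantum system with $N\ge3$ keeps all its symmetries under the Dunkl
deformation, for any finite reflection group and any couplings. The deformed symmetries come from a single
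explicit map, which does not depend on the Hamiltonian. Their algebra is a flat deformation of the original one,
extended by the reflections. In particular, adding a Calogero potential preserves maximal superintegrability.
For second-order Hamiltonians and non-integer couplings, the map yields every integral of the local Calogero system.
For $N=2$ the general statement is false. As an application, we obtain maximally superintegrable Calogero models
with oscillator or Coulomb potential on spheres and on an infinite family of Bertrand spaces.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The rational Calogero model~\cite{calogero}, which exists for any root system~\cite{OP}, is superintegrable~\cite{woj}.
This property survives an external oscillator or Coulomb potential, and also the passage to a sphere or a
hyperboloid~\cite{CalCoul}.

The main tool on the quantum level is the exchange-operator formalism~\cite{dunkl,heckman,poly,brink}.
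Let $\mathcal R\subset\mathbb R^N$ be a root system of unit vectors, not necessarily of full rank.
Let $W$ be the finite group generated by its reflections $s_\alpha$, and let $g_\alpha$ be $W$-invariant couplings.
The Dunkl operators are
\be
\label{dunkl}
\nabla_i=\partial_i-\sum_{\alpha>0}\frac{g_\alpha\alpha_i}{\alpha\cdot\bm x}\,s_\alpha
\qquad\textrm{with}\qquad
[\nabla_i,\nabla_j]=0,
\quad
[\nabla_i,x_j]=S_{ij}=\delta_{ij}+2\sum_{\alpha>0}g_\alpha\alpha_i\alpha_j s_\alpha .
\ee
Substituting them into a rotationally invariant Hamiltonian, and restricting to symmetric wave functions,
adds a Calogero potential.

The hidden symmetries of such systems have been found model by model. The flat oscillator was treated in~\cite{fh}.
The flat Coulomb problem was treated in~\cite{Runge} for $A_{N-1}$, and in~\cite{fh2} for all $W$, together with
a Poincar\'e--Birkhoff--Witt (PBW) basis of its symmetry algebra. Its dynamical symmetry appears in~\cite{hak26}.
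Correa, Hakobyan, Lechtenfeld and Nersessian~\cite{CHLN} obtained the Fradkin tensor, the Runge--Lenz vector
and their algebras on the sphere for $A_{N-1}$. For the abelian group $\mathbb Z_2^N$, Herranz and Latini~\cite{HL}
gave $2N{-}3$ integrals common to all isotropic Hamiltonians. They also found the additional second-order integrals
on the sphere, the hyperboloid, and the Darboux~III and Taub--NUT spaces.

The authors of~\cite{CHLN} suggested that a Calogero interaction can be added to any isotropic integrable system
without losing its integrability. In this paper we prove that for $N\ge3$ all the symmetries do survive.
Two obstacles have to be overcome:
\begin{itemize}
\item The substitution $\bm\partial\to\bm\nabla$ depends on the operator ordering. Already the Runge--Lenz vector
      acquires an exchange correction~\cite{Runge,CHLN}, and a general symmetry may have arbitrarily high order.
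\item The local Calogero Hamiltonian might have integrals that do not come from Dunkl operators at all.
\end{itemize}

The key step is to remove the traces before substituting. We expand an operator in symmetrized traceless tensors
with isotropic coefficients, and deform the two factors separately. The result is compatible with multiplication
by isotropic operators on \emph{both} sides (Theorem~\ref{th1}). Hence it maps the symmetries of any isotropic
Hamiltonian onto those of its deformation (Theorem~\ref{th2}). An analysis at the mirrors then shows that,
for second-order Hamiltonians and non-integer couplings, there are no other integrals (Theorem~\ref{th3}).

The construction uses two known ingredients. The first is the $sl(2)$ algebra of the Dunkl Laplacian~\cite{heckman},
whose centralizer was determined in~\cite{CDM}. The second is separation of variables in the sense of
Kostant~\cite{kostant,lavicka}. That non-integer couplings force reflection symmetry on commuting operators
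was shown by Taniguchi~\cite{taniguchi} for flat Hamiltonians and principal symbols with constant coefficients.

Section~II fixes the setting, and Section~III constructs the deformation map. Section~IV derives the integrals
and their algebra, and Section~V proves their completeness. In Section~VI we recover the integrals of~\cite{CHLN},
now for every root system, and pass to Bertrand spaces.

\section{General consideration}
\noindent
Put $r=|\bm x|$, $\bm n=\bm x/r$ and $S=-\sum_{\alpha>0}g_\alpha s_\alpha$.
We use the standard identities~\cite{heckman,fh2}
\be
\label{basic}
[\nabla_i,\bm x^2]=2x_i,\qquad [\bm\nabla^2,x_i]=2\nabla_i,\qquad
\bm x\cdot\bm\nabla=r\partial_r+S,\qquad \bm\nabla\cdot\bm x=r\partial_r+N-S,
\ee
\be
\label{polar}
\bm\nabla^2=\partial_r^2+\frac{N-1}{r}\partial_r+\frac{\Omega_g}{r^2}
\qquad\textrm{with}\qquad
\Omega_g=\Omega-\sum_{\alpha>0}\frac{g_\alpha(g_\alpha-s_\alpha)}{(\alpha\cdot\bm n)^2},
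\ee
where $\Omega$ is the Laplacian on $S^{N-1}$. The operators
\be
t_i=r\partial_i-n_i\,r\partial_r
\qquad\textrm{and}\qquad
T_i=r\nabla_i-n_i\,r\partial_r=t_i-\sum_{\alpha>0}\frac{g_\alpha\alpha_i}{\alpha\cdot\bm n}\,s_\alpha
\ee
act on the angles only. Let $\cA$ be the algebra generated by $n_i,t_i$, and $\cA_g$ the algebra generated by
$n_i,T_i$ and $W$.

Our configuration space is $M=B\times S^{N-1}$ with an arbitrary manifold $B$. For a central problem $B$ is an interval.
Higher-dimensional $B$ covers systems in which only some of the coordinates are rotated.
Let $\cD_B$ be the algebra of differential operators on $B$ with smooth coefficients, and put
\be
\cD=\cD_B\otimes\cA,\qquad \cD_g=\cD_B\otimes\cA_g .
\ee
The algebra $\cD$ consists of the $O(N)$-finite differential operators on $M$, that is, those whose $O(N)$ orbit spans
a finite-dimensional space. Its $O(N)$-invariant elements are the polynomials in $\Omega$ with coefficients in $\cD_B$.
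We call them \emph{isotropic}. The Dunkl deformation $a_g$ of an isotropic operator $a$ is obtained by replacing
$\Omega$ with $\Omega_g$. The map $a\mapsto a_g$ is a homomorphism, and $a_g$ commutes with~$W$.

Elements of $\cD_g$ have the form $A=\sum_w A_w w$, where the $A_w$ are differential operators with poles on the mirrors.
We give the group elements order zero, and denote by $\sigma$ the principal symbol ($\partial_i\to p_i$).
The restriction to symmetric wave functions, $\Res A=\sum_wA_w$, is a homomorphism on the $W$-invariant
subalgebra $\cD_g^W$. Its values are $W$-invariant differential operators. We consider them on $M_C=B\times C$,
where $C$ is the part of the sphere inside an open Weyl chamber.

An isotropic Hamiltonian $H$ thus has a nonlocal deformation $H_g$ and a local one,
\be
\Hloc=\Res H_g=H\big|_{\Omega\to\Omega-U_g}
\qquad\textrm{with}\qquad
U_g=\sum_{\alpha>0}\frac{g_\alpha(g_\alpha-1)}{(\alpha\cdot\bm n)^2}.
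\ee
An \emph{integral} of a local Hamiltonian is a differential operator with smooth coefficients that commutes with it.
We write $\nu(H)$ for the largest number of integrals whose principal symbols have linearly independent differentials
at some point. Maximal superintegrability means $\nu(H)=2\dim M-1$.

\section{The deformation map}
\noindent
Let $\mathcal Y\subset\C[\bm x,\bm p]$ be the space of traceless polynomials, that is, those annihilated by
$\bm\partial_x^2$, $\bm\partial_x\cdot\bm\partial_p$ and $\bm\partial_p^2$.
The following fact is known~\cite{lavicka}. We include the argument, since it is here that $N\ge3$ is needed.

\begin{lemma}
\label{free}
For $N\ge3$, multiplication gives an isomorphism
$\C[\bm x^2,\bm x\cdot\bm p,\bm p^2]\otimes\mathcal Y\cong\C[\bm x,\bm p]$.
\end{lemma}

\begin{proof}
Take the scalar product in which differentiation is adjoint to multiplication by the variable. Then $\mathcal Y$ is the
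orthogonal complement of the ideal generated by the three quadrics. So it suffices to show that they form a regular
sequence, i.e.\ that their common zero set in $\C^{2N}$ has dimension $2N-3$.
The part with $\bm x=0$ has dimension $N-1$. Otherwise $\bm x$ runs over a cone of dimension $N-1$.
The form $\bm p^2$ has rank $N-2>0$ on the hyperplane $\bm x\cdot\bm p=0$, so $\bm p$ runs over a set of dimension $N-2$.
\end{proof}

For a polynomial $Y(\bm x,\bm p)$, let $Y_g$ be the operator obtained by substituting $p_i\to\nabla_i$ and averaging
each monomial over all orderings of its factors. Our prescription is
\be
\label{Q}
Q\Big(\sum_k a_k\,(Y_k)_0\Big)=\sum_k (a_k)_g\,(Y_k)_g
\qquad\textrm{for isotropic $a_k$ and $Y_k\in\mathcal Y$.}
\ee
It is stated for radial problems. The proof below shows that it acts on the angular factor alone, and so
makes sense for any~$B$.

\begin{theorem}
\label{th1}
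Let $N\ge3$, and let $W$ and $g$ be arbitrary. There is a linear map $Q:\cD\to\cD_g$ with $Q(1)=1$ and the following properties.
\begin{enumerate}
\item[(a)] $Q(aIb)=a_g\,Q(I)\,b_g$ for all $I\in\cD$ and all isotropic $a,b$.
\item[(b)] $Q$ preserves the order and the principal symbol, and commutes with conjugation by $W$.
\item[(c)] Every element of $\cD_g$ is uniquely of the form $\sum_{w\in W}Q(I_w)\,w$ with $I_w\in\cD$.
\item[(d)] For real $g$, the map $Q$ commutes with formal Hermitian conjugation for any smooth $O(N)$-invariant volume form.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work in $\mathbb R^N\setminus\{0\}$. Let $\cD_r$ be the algebra generated by $r^{\pm1}$ and $\partial_r$, and put
$\cK=\cD_r\otimes\cA$ and $\cK_g=\cD_r\otimes\cA_g$. By \eqref{basic}, $\cK_g$ is also the algebra generated by
$r^{\pm1}$, $x_i$, $\nabla_i$ and $W$. The isotropic part $\mathcal U=\cD_r[\Omega]$ of $\cK$ has the basis
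$r^k(r\partial_r)^j(\bm\partial^2)^l$ with $k\in\mathbb Z$ and $j,l\ge0$. By \eqref{polar}, $(\bm\partial^2)_g=\bm\nabla^2$.

\emph{A basis.} Let $\mathcal O$ be the algebra of functions generated by $r^{\pm1}$ and the $x_i$.
The commutation relations bring any element of $\cK_g$ to a sum of ordered monomials
$f\,\nabla_{i_1}\!\cdots\nabla_{i_d}\,w$ with $f\in\mathcal O$.
Its principal symbol therefore lies in $\mathcal O[\bm p]\otimes\C W$. By Lemma~\ref{free},
\be
\mathcal O[\bm p]=\C[r^{\pm1}]\otimes_{\C[\bm x^2]}\C[\bm x,\bm p]=\C[r^{\pm1},\bm x\cdot\bm p,\bm p^2]\otimes\mathcal Y .
\ee
Let $Y$ run over a basis of $\mathcal Y$ whose elements are homogeneous in $\bm p$. The symbols of the operators
\be
r^k(r\partial_r)^j(\bm\nabla^2)^l\,Y_g\,w
\ee
are independent of $g$ and form a basis of $\mathcal O[\bm p]\otimes\C W$. By induction on the order, the operators
themselves form a basis of $\cK_g$. The same argument, with $g=0$ and without $w$, applies to $\cK$.
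Thus \eqref{Q} defines a map $Q:\cK\to\cK_g$ that satisfies (b) and (c), and $Q(aI)=a_gQ(I)$ for $a\in\mathcal U$.

\emph{Right multiplication.} The commutators with $\bm\nabla^2$, $r\partial_r$ and $\bm x^2$ are derivations.
By \eqref{basic} and homogeneity, they act on the span of the $x_i$ and $\nabla_i$ by matrices that do not depend on $g$.
Such derivations commute with symmetrization. Hence
\be
\label{move}
\begin{aligned}
Y_g\,\bm\nabla^2&=\bm\nabla^2\,Y_g-2\,(\bm p\cdot\bm\partial_x\,Y)_g,\\
Y_g\,r\partial_r&=r\partial_r\,Y_g-\big((\bm x\cdot\bm\partial_x-\bm p\cdot\bm\partial_p)Y\big)_g,\\
Y_g\,f(\bm x^2)&=\sum_{k\ge0}\frac{2^k}{k!}\,f^{(k)}(\bm x^2)\,\big((\bm x\cdot\bm\partial_p)^kY\big)_g .
\end{aligned}
\ee
The last line, in which $f$ is any smooth function, is an instance of Taylor's formula
$Af(u)=\sum_kf^{(k)}(u)A^{(k)}/k!$ with $A^{(0)}=A$ and $A^{(k+1)}=[A^{(k)},u]$.
It applies because $u=\bm x^2$ commutes with $W$.

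The operators $\bm p\cdot\bm\partial_x$, $\bm x\cdot\bm\partial_p$ and
$\bm x\cdot\bm\partial_x-\bm p\cdot\bm\partial_p$ preserve $\mathcal Y$.
So, for each of the generators $c=r^{\pm1},r\partial_r,\bm\partial^2$ of $\mathcal U$, we have
$Y_g\,c_g=\sum_j(c_j)_g(Y_j)_g$, where $c_j\in\mathcal U$ and $Y_j\in\mathcal Y$ are \emph{the same for all $g$}.
Comparison with $g=0$ gives $Q(Ic)=Q(I)c_g$. This proves (a) in $\cK$.

For real $g$ and the Lebesgue measure, $\nabla_i^\dagger=-\nabla_i$ and $(a_g)^\dagger=(a^\dagger)_g$.
Also $(Y_g)^\dagger=(Y^*)_g$, where $Y^*(\bm x,\bm p)=\bar Y(\bm x,-\bm p)$ is again traceless.
By (a), $Q\big((aY_0)^\dagger\big)=(Y^*)_g\,(a^\dagger)_g=Q(aY_0)^\dagger$, which is (d).

\emph{Passage to $M$.} The centre of $\cD_r$ is $\C$. Hence $\cA$ and $\cA_g$ are the centralizers of $\cD_r$ in
$\cK$ and $\cK_g$, respectively. By (a), $Q$ restricts to a map $q:\cA\to\cA_g$, and $Q=\mathrm{id}\otimes q$.
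The map $q$ satisfies $q(\Omega A)=\Omega_gq(A)$ and $q(A\Omega)=q(A)\Omega_g$, and it inherits (b), (c) and (d).
For arbitrary $B$ we set $Q=\mathrm{id}\otimes q$ on $\cD_B\otimes\cA$.
\end{proof}

The polynomials $p_ip_j-\delta_{ij}\bm p^2/N$ and $x_ip_j-\delta_{ij}\bm x\cdot\bm p/N$ are traceless,
and $(\bm x\cdot\bm p)_g=r\partial_r+N/2$. Therefore $Q$ fixes the functions $x_i$ and $x_ix_j$, and
\be
\label{low}
Q(\partial_i)=\nabla_i,\qquad Q(\partial_i\partial_j)=\nabla_i\nabla_j,\qquad
Q(x_i\partial_j)=x_i\nabla_j+\tfrac12(S_{ij}-\delta_{ij}).
\ee
In particular, the angular momentum is mapped to $L_{ij}=x_i\nabla_j-x_j\nabla_i$.

\section{Integrals of isotropic systems with Calogero interaction}
\noindent
Let $H$ be an isotropic operator of any order. Denote by $Z$ its centralizer in $\cD$, and by $Z_g$ the centralizer of
$H_g$ in $\cD_g$. The symbol algebras of $Z$ and $Z_g$ are written $\gr Z$ and $\gr Z_g$.

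\begin{theorem}
\label{th2}
Let $N\ge3$, and let $W$ and $g$ be arbitrary.
\begin{enumerate}
\item[(a)] $Z_g=\bigoplus_{w\in W}Q(Z)\,w$. Consequently $\gr Z_g=(\gr Z)\rtimes W$ for all $g$.
\item[(b)] For every $I\in Z^W$, the operator $\Res Q(I)$ is an integral of $\Hloc$ with the same principal symbol as $I$.
\item[(c)] $\nu(\Hloc)\ge\nu(H)$. In particular, $\Hloc$ is maximally superintegrable whenever $H$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th1},
\be
\Big[H_g,\sum_wQ(I_w)\,w\Big]=\sum_wQ\big([H,I_w]\big)\,w ,
\ee
and this vanishes if and only if every $I_w$ commutes with $H$. This gives (a).
If $I$ is $W$-invariant, then so is $Q(I)$, and applying $\Res$ gives (b).

For (c), take $\nu(H)$ integrals whose symbols have independent differentials on an open set.
The integrals of order at most $d$ form a closed $O(N)$-stable subspace in the $C^\infty$ topology.
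By the Peter--Weyl theorem, the $O(N)$-finite ones are dense in it. So we may assume that our integrals lie in $Z$.

Let $f$ be one of their symbols, and put $F(X)=\prod_{w\in W}(X-wf)$.
Each nonzero coefficient of $F$ is a homogeneous $W$-invariant element of $\gr Z$.
By averaging over $W$, it is the symbol of an element of $Z^W$.
Shrink the open set until each difference $f-wf$ vanishes on it either identically or nowhere.
Then $f$ is a root of $F$ of constant multiplicity $m$, and hence a simple root of $\partial_X^{m-1}F$.
It follows that $df$ is a linear combination of the differentials of the coefficients of $F$.

Doing this for each $f$, we find $\nu(H)$ elements of $Z^W$ whose symbols are independent on an open set.
By $W$-invariance they are independent at some point above $M_C$. Now apply (b).
\end{proof}

Part (a) is a PBW theorem for all isotropic systems at once. Suppose that a set of ordered monomials in
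$\sigma(I_1),\sigma(I_2),\dots$ is a basis of $\gr Z$. Then the same monomials in $Q(I_1),Q(I_2),\dots$, multiplied by the
elements of $W$, are a basis of $Z_g$. Every relation between the symbols lifts to $Z_g$ with corrections of lower order.

Theorem~\ref{th1}(a) also transports ladder relations $[H,I]=cI$, intertwining relations $H'I=IH$ between isotropic
operators, and conformal symmetries $HI=I'H$. The map $Q$ is not multiplicative, however. We therefore make no claim
that the deformed integrals contain a complete \emph{commuting} set.

\bigskip
\noindent
\textbf{Runge--Lenz algebra.}
For vector symmetries the deformed relations take a universal form. Consider a radial problem and
$A_i=a\,x_i+b\,\partial_i$ with isotropic $a,b$. Its image is $\hat A_i=a_gx_i+b_g\nabla_i$. By \eqref{move},
\be
\hat A_i\hat A_j=(c_1)_g\,x_ix_j+(c_2)_g\,\nabla_i\nabla_j+(c_3)_g\,x_i\nabla_j+(c_4)_g\,\nabla_ix_j
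\ee
with isotropic $c_k$ independent of $g$. We antisymmetrize, using $S_{ij}=S_{ji}$, and take the trace, using \eqref{basic}.
At $g=0$ this gives $[A_i,A_j]=\Phi\,(x_i\partial_j-x_j\partial_i)$ and $\bm A^2=\Psi$, with isotropic $\Phi=c_3-c_4$ and $\Psi$.
For general $g$ it gives the first two of the relations
\be
\label{RL}
[\hat A_i,\hat A_j]=\Phi_g\,L_{ij},\qquad
\sum_i\hat A_i^2=\Psi_g+\Phi_g\,S,\qquad
[L_{ij},\hat A_k]=\hat A_iS_{jk}-\hat A_jS_{ik}.
\ee
The third holds with $x_k$ or $\nabla_k$ in place of $\hat A_k$~\cite{fh2}, and $L_{ij}$ commutes with $a_g$ and $b_g$.
The Runge--Lenz relations of~\cite{CHLN,fh2} have exactly this form. We see that they can be read off from the undeformed problem.

\bigskip
\noindent
\textbf{Two dimensions.}
The condition $N\ge3$ cannot be dropped. For $N=2$ take
\be
H=-\partial_r^2-\frac1r\partial_r-\frac1{4r^2}\partial_\varphi^2=-\partial_u^2-\partial_v^2
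\qquad\textrm{with}\qquad u=r\cos2\varphi,\quad v=r\sin2\varphi,
\ee
and let $W$ be generated by $\varphi\to-\varphi$. Then $\partial_u\in Z^W$, while
\be
\Hloc=H+V\qquad\textrm{with}\qquad V=\frac{g(g-1)}{4r^2\sin^2\varphi}=\frac{g(g-1)}{2r(r-u)} .
\ee
An operator $\partial_u+f$ commutes with $\Hloc$ only if $f$ is constant and $\partial_uV=0$.
So for $g\ne0,1$ there is no integral with the symbol $p_u$, and no map $Q$ as in Theorem~\ref{th1} exists.

\section{Completeness of the integrals}
\noindent
We now take $B$ connected and $H$ of second order,
\be
\label{H2}
H=H_B-\rho\,\Omega,\qquad \Hloc=H+\rho\,U_g,\qquad H_B\in\cD_B,\quad \rho\in C^\infty(B).
\ee
We assume that $\eta=-\sigma(H)$ is the inverse of a Riemannian metric on $M$. In particular, $\rho>0$.

\begin{theorem}
\label{th3}
Let $N\ge3$ and $g_\alpha\notin\mathbb Z$ for all $\alpha$. Then every differential operator with smooth coefficients on $M_C$
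that commutes with $\Hloc$ equals $\Res Q(I)$ for a unique $I\in Z^W$.
Hence $\nu(\Hloc)=\nu(H)$, and $\Hloc$ is maximally superintegrable if and only if $H$ is.
\end{theorem}

No assumption is made on the behaviour of the operator at the walls. We begin with a one-dimensional statement.
Put $\theta=z\partial_z$ and
\be
P=\partial_z^2-\frac{g(g-1)}{z^2}=z^{-2}e(\theta)\qquad\textrm{with}\qquad e(\theta)=(\theta-g)(\theta-1+g).
\ee
Let $\cE_1$ be the span of $z^{2n}\theta^j$ and $P^n\theta^j$ with $n,j\ge0$.
It is an algebra, since $z^2P=e(\theta)$ and $Pz^2=e(\theta+2)$.
We say that $z^k(\log z)^m\theta^j$ has \emph{weight}~$k$.

\begin{lemma}
\label{rank1}
Let $g\notin\mathbb Z$, and let $J=z^k\sum_{j=0}^m(\log z)^jq_j(\theta)$ with $k\in\mathbb Z$ and polynomials $q_j$.
If $[P,J]\in\cE_1$, then $J\in\cE_1$.
\end{lemma}

\begin{proof}
Assume $q_m\ne0$. In $z^{2-k}[P,J]$, the coefficients of $(\log z)^m$ and $(\log z)^{m-1}$ are
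\be
\label{two}
\begin{aligned}
&e(\theta+k)\,q_m(\theta)-e(\theta)\,q_m(\theta-2),\\
&e(\theta+k)\,q_{m-1}(\theta)-e(\theta)\,q_{m-1}(\theta-2)+m\,e'(\theta+k)\,q_m(\theta).
\end{aligned}
\ee

Suppose that $k$ is odd. Since $\cE_1$ contains only even weights, the first line vanishes. Count zeros in $g+2\mathbb Z$.
The polynomials $q_m(\theta)$ and $q_m(\theta-2)$ have equally many, and $e(\theta)$ has at least one.
But $e(\theta+k)$ has none, because $k$ is odd and $g\notin\mathbb Z$. This is a contradiction.

So $k=-2n$. Define rational functions $e_n$ for all $n\in\mathbb Z$ by $e_0=1$ and $e_{n+1}(\theta)=e(\theta-2n)e_n(\theta)$.
They also obey $e_{n+1}(\theta)=e(\theta)e_n(\theta-2)$, and $P^n=z^{-2n}e_n(\theta)$ for $n\ge0$.
Write $q_j=e_nu_j$. After division by $e_{n+1}$, the two lines of \eqref{two} become
\be
u_m(\theta)-u_m(\theta-2)
\qquad\textrm{and}\qquad
u_{m-1}(\theta)-u_{m-1}(\theta-2)+m\,u_m(\theta)\,\frac{e'(\theta-2n)}{e(\theta-2n)} .
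\ee
If $m\ge1$, the first expression vanishes, so $u_m$ is a nonzero constant. Since $q_m$ is a polynomial, $n\ge0$.
The hypothesis then forces the second expression to be a polynomial. But its residues add up to $2m\,u_m\ne0$.

Hence $m=0$. If $n\le0$, then $J\in\cE_1$ by definition. If $n>0$, then $u_0(\theta)-u_0(\theta-2)$ is a polynomial.
Looking at a pole of smallest real part, we see that $u_0$ has no poles. Thus $J=P^nu_0(\theta)\in\cE_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\cE=\Res\cD_g^W$. If $\sum_wQ(I_w)w$ is $W$-invariant, then so is $\sum_wI_w$, by Theorem~\ref{th1}(b,c).
Therefore $\Res Q$ is a symbol-preserving bijection from $\cD^W$ onto $\cE$.
It also satisfies $[\Hloc,\Res Q(I)]=\Res Q([H,I])$.
So it suffices to prove the following for a differential operator $J$ on $M_C$:
\be
\label{claim}
[\Hloc,J]\in\cE\quad\Longrightarrow\quad J\in\cE .
\ee

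\emph{Step 1: the Killing equation.}
Consider the equation $\{\eta,f\}=\tau$, where $f$ is homogeneous of degree $k$ in the momenta and the braces denote the
Poisson bracket. Differentiate it $k$ times with respect to the coordinates $\bm X$, chosen orthonormal at the given point.
The derivatives of $f$ of order $k+1$ form a polynomial of bidegree $(k+1,k)$ in $(\bm X,\bm p)$.
They enter through the $sl(2)$ lowering operator $\bm p\cdot\bm\partial_X$, which is injective on such polynomials.
Hence they are linear combinations of derivatives of $f$ and $\tau$ of order at most $k$.
The coefficients are smooth in any chart of $M$, including on the mirrors.
In particular, the solutions with $\tau=0$ on a connected open set form a finite-dimensional space.

\emph{Step 2: the symbol of $J$ extends to $M$.}
Let $J$ have order $d$, and put $f=\sigma(J)$. By the hypothesis of \eqref{claim}, $\tau=\{\eta,f\}$ is the restriction of an
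$O(N)$-finite symbol. The algebra $so(N)$ acts on symbols over $M_C$ by Lie derivatives, and it preserves $\eta$.
By Step~1, $f$ generates a finite-dimensional $so(N)$ module $\mathcal V$.

Since $N\ge3$, the group $G=\mathrm{Spin}(N)$ is simply connected, so it acts on $\mathcal V$.
The stabilizer $G_0$ of a point $\bm n_0\in C$ is connected. Put
\be
\tilde f(b,\gamma\bm n_0)=\gamma\cdot(\gamma^{-1}f)(b,\bm n_0)\qquad\textrm{for}\qquad b\in B,\quad \gamma\in G,
\ee
where the outer $\gamma$ acts on the fibres. Evaluation along $B\times\{\bm n_0\}$ commutes with the Lie algebra of $G_0$,
hence with $G_0$. So $\tilde f$ is a well-defined $O(N)$-finite symbol on $M$.
For $v\in\mathcal V$, the quantity $\gamma^{-1}\cdot(\gamma v)(b,\gamma\bm n_0)$ has zero derivative along any path of
elements $\gamma$ with $\gamma\bm n_0\in C$. Since $C$ is connected, $\tilde f=f$ on $M_C$.

\emph{Step 3: the algebra $\cE$ near a wall.}
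Fix a simple root $\alpha$, write $s=s_\alpha$ and $g=g_\alpha$, and take a point of the corresponding wall that lies on no
other mirror. Near it we use the coordinate $z=\arcsin(\alpha\cdot\bm n)$, together with coordinates $y\in O$ on $B$ and on the
equator $z=0$. Then $s$ acts by $(z,y)\to(-z,y)$.

Consider formal operators $\sum_{k\ge k_0}\sum_\beta J_{k\beta}(y)\,\partial_y^\beta$ of bounded order and bounded degree
in $\log z$. Here $J_{k\beta}(y)$ is an operator in $z$ of weight $k$ that depends smoothly on $y$.
Let $\hat\cE$ be the subalgebra in which $J_{k\beta}(y)\in\cE_1$ for all $k,\beta,y$.
We claim that the Laurent expansion of every element of $\cE$ lies in $\hat\cE$.

Put $\nabla_z=\partial_z-(g/z)s$. Let $\mathcal N$ be the span of the operators $\phi\,\partial_y^\beta\nabla_z^j\,w$ with
$w\in W$ and $\phi$ smooth near the chosen point. Those with $w\in\{1,s\}$ span an algebra, because
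$[\nabla_z,\phi]=\partial_z\phi+(g/z)(\phi-s\phi s)s$ has smooth coefficients.
The $\partial_z$ component of $t_i$ is $\zeta_i=(\alpha_i-n_i\sin z)/\cos z$, and $\zeta_i/z-\alpha_i/\sin z$ is smooth.
So $T_i-\zeta_i\nabla_z$ is a vector field along $y$ plus smooth multiples of reflections, and $T_i\in\mathcal N$.
Moving a generator of $\cD_g$ to the left of $w$, we see that $\mathcal N$ is stable under right multiplication by it.
Thus every element of $\cD_g$ lies locally in $\mathcal N$.

Now $\Res\nabla_z^{2n}=P^n$ and $\Res\nabla_z^{2n+1}=z^{-1}(\theta-g)P^n$.
An element of $\cE$ is $s$-invariant. So we may replace $\phi$ by its even part in the terms of the first kind,
and by its odd part in those of the second. This proves the claim. Moreover, by \eqref{H2},
\be
\label{lead}
\Hloc=-\rho\,P+(\textrm{terms of weight}\ge0).
\ee

\emph{Step 4: the operator $J$ near a wall.}
Let $\mathcal C$ be the ring of finite sums of functions $z^{-a}(\log z)^j\phi(z,y)$, with $a,j$ non-negative integers and
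$\phi$ smooth on $[0,\epsilon)\times O$. It is closed under differentiation.
It is also closed under integration in $z$. Indeed, subtracting a Taylor polynomial reduces this to $a=0$, and then
\be
\int_0^z(\log z')^j\phi(z',y)\,dz'=z\int_0^1(\log z+\log v)^j\phi(zv,y)\,dv\in\mathcal C .
\ee

Let $f_k$ be the part of degree $k$ of the full symbol of $J$ in our coordinates.
The terms of order $k+1$ in $[\Hloc,J]$ give an equation $\{\eta,f_k\}=\tau_k$.
Its right-hand side involves only the $f_j$ with $j>k$ and the coefficients of $\Hloc$ and $[\Hloc,J]$.
Suppose that these $f_j$ have coefficients in $\mathcal C$. By Step~1, the vector $\bm u$ of all derivatives of $f_k$ up to
order $k$ satisfies $\partial_z\bm u=\mathsf A\bm u+\bm b$. Here $\mathsf A$ is smooth up to $z=0$, and $\bm b$ has entries in
$\mathcal C$. Variation of constants shows that $\bm u$ has entries in $\mathcal C$.
By descending induction on $k$, all coefficients of $J$ lie in $\mathcal C$.

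Hence $J$ has an asymptotic expansion $\hat J=\sum J_{k\beta}\partial_y^\beta$, and $[\Hloc,\hat J]\in\hat\cE$.
Suppose that $J_{k\beta}(y)\notin\cE_1$ for some $y$. Choose such a term with $k$ minimal, and then with $|\beta|$ maximal.
Subtract from $\hat J$ all terms of lower weight, and those of weight $k$ with larger $|\beta|$.
They lie in $\hat\cE$, so the commutator with $\Hloc$ stays in $\hat\cE$.
By \eqref{lead}, the coefficient of $\partial_y^\beta$ in its part of weight $k-2$ is $-\rho\,[P,J_{k\beta}]$.
This contradicts Lemma~\ref{rank1}. Therefore $\hat J\in\hat\cE$.

\emph{Step 5: induction on the order.}
Elements of $\hat\cE$ contain only even weights and no logarithms. So $\tilde f-s\tilde f$ vanishes to infinite order along a
piece of the wall, above any point of $B$. It is real-analytic in the angles, and hence vanishes identically.
The simple reflections generate $W$, so $\tilde f$ is $W$-invariant.
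Choose $I\in\cD^W$ with $\sigma(I)=\tilde f$. Then $J-\Res Q(I)$ has order less than $d$ and again satisfies the hypothesis of
\eqref{claim}. Induction on $d$ proves \eqref{claim}.

Finally, every symbol of an integral of $\Hloc$ is now the symbol of an integral of $H$.
This gives $\nu(\Hloc)\le\nu(H)$, and Theorem~\ref{th2}(c) gives the opposite inequality.
\end{proof}

\noindent
\textbf{Integer couplings.}
The condition on $g$ is needed, since integer couplings are known to produce extra integrals~\cite{CV}.
For example, $-\bm\partial^2+2/x_1^2$ has $g=2$ and commutes with $\partial_1^3-3x_1^{-2}\partial_1+3x_1^{-3}$, whose symbol is not
$W$-invariant. Theorem~\ref{th2} still applies in this case, but we do not classify the extra integrals.

\section{Integrals of Calogero-oscillator and Calogero-Coulomb systems}
\noindent
Following~\cite{CHLN}, we describe a hemisphere of $S^N$ by $\bm x$, with $x_0^2=r_0^2-\bm x^2$, and take
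\be
\label{sph}
H=-\frac12\bm\partial^2+\frac1{2r_0^2}(r\partial_r+N-1)\,r\partial_r+V
\qquad\textrm{with}\qquad
V=\frac{\omega^2r_0^2r^2}{2x_0^2}\quad\textrm{or}\quad V=-\frac{\gamma x_0}{r_0r}.
\ee
Apply $Q$ to the Fradkin tensor and the Runge--Lenz vector of Higgs and Leemon~\cite{higgs}. By \eqref{low}, we get
\be
\begin{aligned}
Q(I_{ij})&=\frac{x_0^2}{r_0^2}\nabla_i\nabla_j-\frac{x_i\nabla_j+x_j\nabla_i+S_{ij}-\delta_{ij}}{2r_0^2}
-\omega^2r_0^2\,\frac{x_ix_j}{x_0^2},\\
Q(A_i)&=\frac{x_0}{r_0}\Big(r\partial_r+\frac{N-1}2\Big)\nabla_i-x_i\Big(\frac{x_0}{r_0}\bm\nabla^2+\frac\gamma r\Big).
\end{aligned}
\ee
By Theorem~\ref{th2}, they commute with the respective $H_g$ for every root system.
For $A_{N-1}$ they are the generators of~\cite{CHLN}, apart from the separately conserved term $S_{ij}-\delta_{ij}$.
In the same way, $Q$ extends the Darboux~III and Taub--NUT symmetries from $\mathbb Z_2^N$~\cite{HL} to every~$W$.

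\bigskip
\noindent
\textbf{Bertrand spaces.}
The theorem is just as effective for integrals of high order. Let $k>0$ be rational, put $\Lambda=(N-2)^2/4-\Omega$,
and consider on $B=(0,\pi/2)$ the Hamiltonian
\be
\label{bert}
H=-\partial_\chi^2+\frac{k^2\Lambda-\frac14}{\sin^2\chi}+V(\chi)
\qquad\textrm{with}\qquad
V=\frac{\kappa(\kappa-1)}{\cos^2\chi}\quad\textrm{or}\quad V=-2\gamma\cot\chi .
\ee
The metric is $d\chi^2+k^{-2}\sin^2\chi\,d\bm n^2$. For $k=1$, this operator is twice \eqref{sph} with $r_0=1$ and
$\omega^2=\kappa(\kappa-1)$, up to conjugation by a function of $\chi$ and an additive constant.
Post and Riglioni~\cite{PR} proved the superintegrability of undeformed quantum Bertrand systems by the factorization method.
We repeat their argument in a form that gives the independence of symbols needed for Theorem~\ref{th2}.

Put $h_\mu=-\partial_\chi^2+\mu(\mu-1)/\sin^2\chi+V$. The usual factorization gives
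$b_\mu h_\mu=h_{\mu+2}b_\mu$ for the oscillator and $b_\mu h_\mu=h_{\mu+1}b_\mu$ for the Coulomb potential, where, respectively,
\be
b_\mu=\big(\partial_\chi-(\mu+1)\cot\chi-\kappa\tan\chi\big)\big(\partial_\chi-\mu\cot\chi+\kappa\tan\chi\big)
\qquad\textrm{or}\qquad
b_\mu=\mu\,\partial_\chi-\mu^2\cot\chi+\gamma .
\ee
Let $\ell$ be a central variable, and put $\mu=k\ell+\frac12$. Choose an integer $m>0$ such that $km$ is an even integer.
A product $b(\ell)$ of the operators above then satisfies $b(\ell)h_\mu=h_{\mu+km}b(\ell)$.
On the sphere, $[\Omega,n_i]=2t_i-(N-1)n_i$ and $[\Omega,t_i]=-2n_i\Omega+(N-3)t_i$. These relations give
\be
\big(\Lambda-(\ell+1)^2\big)R(\ell)=R(\ell+2)\big(\Lambda-\ell^2\big)
\qquad\textrm{for}\qquad
R(\ell)=\Big(\ell+\frac{N-2}2\Big)n_1-t_1 .
\ee

Put $K=b(\ell)\,R(\ell+m-1)\cdots R(\ell)$, and work modulo the left ideal $\cD[\ell](\Lambda-\ell^2)$.
Then $\Lambda K\equiv(\ell+m)^2K$. Since $H-h_\mu=k^2(\Lambda-\ell^2)/\sin^2\chi$, we also have
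$HK\equiv h_{\mu+km}K=Kh_\mu\equiv KH$.
There are unique $K_\pm\in\cD$ with $K\equiv K_++K_-\ell$, and they obey
\be
\label{Kpm}
[H,K_\pm]=0,\qquad [\Lambda,K_+]=m^2K_++2mK_-\Lambda,\qquad [\Lambda,K_-]=m^2K_-+2mK_+ .
\ee

Give $\ell$ order one, and let $d$ be the order of $K$. Let $f_+$ and $f_-$ be the symbols of $K_+$ and $K_-$ of degrees
$d$ and $d-1$, and put $\lambda=\sigma(\Lambda)$.
The function $f_++f_-\sqrt\lambda$ is the product of the symbols of the factors of $K$ at $\ell=\sqrt\lambda$, so it is nonzero.
By \eqref{Kpm}, $\{\lambda,f_+\}=2m\lambda f_-$ and $\{\lambda,f_-\}=2mf_+$.
Hence at least one of $f_\pm$ does not Poisson-commute with $\lambda$.
It is therefore independent of $\sigma(H)$ and of the $2N-3$ independent angular momenta, all of which do.
Thus $\nu(H)=2N-1$.

Theorem~\ref{th2} now shows that
\be
\Hloc=-\partial_\chi^2+\frac{k^2\Lambda-\frac14}{\sin^2\chi}+V(\chi)
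+\frac{k^2}{\sin^2\chi}\sum_{\alpha>0}\frac{g_\alpha(g_\alpha-1)}{(\alpha\cdot\bm n)^2}
\ee
is maximally superintegrable for every $N\ge3$, every root system, all couplings and every rational $k>0$.
For non-integer couplings, Theorem~\ref{th3} identifies its integrals with the $W$-invariant integrals of \eqref{bert}.
The models of~\cite{CHLN} are the members with $k=1$ and $\mathcal R=A_{N-1}$.

\end{document}
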